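\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfz}{\boldsymbol{z}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\ttT}{\mathsf{T}}
\newcommand{\EFo}{EF1$_{\mathit{outer}}$}

\title{How to cut a discrete cake fairly without rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discrete cake is a row of indivisible goods that must be shared in connected bundles. Igarashi proved that, for any number of agents with monotone valuations, it has a division that is \emph{envy-free up to one outer good}. Her proof, like the later ones known to us, finds a fractional division that is fair for auxiliary valuations and then rounds it. We give a short proof in which no item is ever cut or hidden and nothing is rounded. Each agent is shown a set of neighboring divisions and picks the position whose worst bundle is best. One application of Sperner's lemma yields nested sets on which the agents pick different positions. The smallest set consists of a single division, and that division is fair. The same argument gives the ``secretive'' and ``extra'' versions of the theorem.
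\end{abstract}

\section{Introduction}

Suppose that several families share a holiday cottage. Each wants one uninterrupted stay, they rank the days of the summer differently, and the keys can change hands only between days. Is there a fair schedule?

If time could be cut anywhere, the classical cake-cutting theorem would give an \emph{envy-free} schedule, in which no family prefers the stay of another \cite{Stromquist,Woodall,Su}. With indivisible days this can fail, for instance when everyone cares about the same single day. The usual relaxation is \emph{envy-freeness up to one good} (EF1) \cite{Budish}, which tolerates envy that vanishes when one item is deleted from the envied bundle. On a path it is natural to insist that the deleted item be an end of that bundle, and this notion is called \EFo.

Bil\`o et al.\ \cite{Bilo} showed that a connected \EFo{} division exists for up to four agents with monotone valuations, and Igarashi \cite{Igarashi} proved it for every number of agents. In her proof, knives move in half-steps and may hide items. Agents judge the resulting partial divisions by asymmetric virtual valuations, Sperner's lemma selects a simplex of partial divisions, and a left-to-right algorithm rounds it. Most of the work lies in checking the algorithm against the virtual valuations, which takes seven cases and twenty-two subcases.

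We prove the same theorem using only complete, integral divisions. The one fact about paths that we need is that a bundle loses at most one end item when some knives take one step in a common direction. The new ingredient is the question put to the agents. An agent is shown a whole \emph{face} of a triangulation, that is, a set of neighboring divisions, and she picks the position with the best worst-case value. Her pick is then acceptable to her in \emph{every} division of that face. Sperner's lemma, applied to the barycentric subdivision, gives nested faces on which the $n$ agents pick $n$ different positions. Their common vertex is the desired division.

\smallskip
\noindent\textbf{Related work.}
Connected divisions of a path were studied by Marenco and Tetzlaff \cite{Marenco} and Suksompong \cite{Suksompong}, and those of general graphs by Bouveret et al.\ \cite{Bouveret}. Bil\`o, Loebl, and Vinci \cite{BLV} extended the existence theorem to non-monotone valuations of a common sign, with envy bounded by one good and one chore. Sun and Li \cite{SunLi} independently treated monotone chores. Both papers use virtual valuations and a rounding procedure.

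The closest recent work is by Dupr\'e la Tour and Igarashi \cite{DI}, whose Corollary~1 contains the theorem proved here and also covers several classes of non-monotone valuations. It is deduced from continuous cake-cutting theorems through a transfer theorem, which supplies virtual valuations on the real interval $[0,m]$ and a rounding map. Our proof needs neither these two constructions nor a continuous theorem.\footnote{This comparison concerns the ingredients invoked in the proof of their Corollary~1. We have not examined the proof of the transfer theorem itself.}

Several parts of our argument are borrowed. Coloring a simplex of divisions by the agents' choices is the Simmons--Su method, and the use of a barycentric subdivision to distribute vertices among agents also appears in Su \cite{Su}. Kuhn's triangulation was used for cake-cutting by Deng, Qi, and Saberi \cite{Deng}, and for paths in \cite{Bilo,Igarashi}. From the last two papers we also take the up-to-one valuation $v_i^-$ and the plan of placing an auxiliary value between $v_i^-$ and $v_i$. What we add is the choice of that value as a minimum over a face, which makes rounding unnecessary.

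\section{Preliminaries}

Let $[s]=\{1,\dots,s\}$. There are $n$ \emph{agents} and $m$ \emph{items}, and the items form the path $(1,2,\dots,m)$. We assume $n\ge2$ and $m\ge1$, since otherwise there is nothing to prove. A \emph{bundle} is a connected, possibly empty, set of items. Agent $i$ has a real \emph{valuation} $v_i$ on bundles, with $v_i(\emptyset)=0$. Valuations are \emph{monotone}: $v_i(I)\le v_i(J)$ whenever $I\subseteq J$. A \emph{division} $(I_1,\dots,I_n)$ is a partition of the path into $n$ bundles, listed from left to right. We call $j$ the \emph{position} of $I_j$.

The \emph{up-to-one valuation} is defined by $v_i^-(\emptyset)=0$ and, for a nonempty bundle $I$,
\[
v_i^-(I)=\min\bigl\{v_i(I\setminus\{\min I\}),\ v_i(I\setminus\{\max I\})\bigr\}.
\]

\begin{definition}[\EFo{} \cite{Bilo,Igarashi}]
A division $(I_1,\dots,I_n)$ is \emph{envy-free up to one outer good} if there is a permutation $\pi$ of $[n]$ such that $v_i(I_{\pi(i)})\ge v_i^-(I_j)$ for all $i,j\in[n]$.
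\end{definition}

\subsection{Sperner's lemma and the simplex of divisions}

The positions of $n-1$ knives form the $(n-1)$-simplex
\[
S=\{\bfx\in\mathbb{R}^{n-1} : 0\le x^1\le\dots\le x^{n-1}\le m\}.
\]
With the convention $x^0=0$ and $x^n=m$, its facets are $F_j=\{\bfx\in S: x^{j-1}=x^j\}$ for $j\in[n]$. No point lies on all $n$ facets. An integer point $\bfx\in S$ represents the division with bundles
\[
I_j(\bfx)=\{g\in[m] : x^{j-1}<g\le x^j\},\qquad j\in[n],
\]
and $I_j(\bfx)$ is empty exactly when $\bfx\in F_j$.

An \emph{elementary simplex} of a triangulation of $S$ is one with $n$ vertices. A \emph{face} is a nonempty set of vertices of an elementary simplex. A coloring of the vertices with colors in $[n]$ is \emph{proper} if, for each $j$, no vertex on $F_j$ has color $j$.

\begin{theorem}[Sperner's lemma \cite{Sperner}]
Every properly colored triangulation of $S$ has an elementary simplex whose $n$ vertices have different colors.
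\end{theorem}

We use two standard triangulations.

\emph{Kuhn's triangulation} $\ttT$ \cite{Kuhn,Deng} is obtained by cutting $S$ along all hyperplanes $x^j=c$ and $x^j-x^k=c$ with $c\in\mathbb{Z}$ and $j\ne k$. Its vertices are the integer points of $S$. The vertices of an elementary simplex arise from the first of them by increasing the $n-1$ coordinates by $1$, one at a time, in some order. Hence any two vertices $\bfx,\bfy$ of a face satisfy
\begin{equation}\label{eq:kuhn}
\bfy-\bfx\in\{0,1\}^{n-1}\qquad\text{or}\qquad \bfx-\bfy\in\{0,1\}^{n-1}.
\end{equation}

The \emph{barycentric subdivision} $\ttT'$ of $\ttT$ has one vertex for each face $\sigma$ of $\ttT$, namely the average $\bfb_\sigma$ of the points of $\sigma$. Its elementary simplices are spanned by $\bfb_{\sigma_1},\dots,\bfb_{\sigma_n}$, where
\[
\sigma_1\subset\sigma_2\subset\dots\subset\sigma_n,\qquad |\sigma_i|=i,
\]
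is a chain of faces of $\ttT$. Since $x^j-x^{j-1}$ is affine and nonnegative on $S$, we have $\bfb_\sigma\in F_j$ if and only if $\sigma\subseteq F_j$.

\section{Existence of EF1 without rounding}\label{sec:main}

We now prove the main theorem of \cite{Igarashi}.

\begin{theorem}[Igarashi]\label{thm:main}
For every $n$ and all monotone valuations $v_1,\dots,v_n$, the path has an \EFo{} division into $n$ connected bundles.
\end{theorem}

Section~\ref{sec:direct} gives the motivation. The proof, in Section~\ref{sec:proof}, does not depend on it.

\subsection{The direct approach and its obstacle}\label{sec:direct}

Applied to $\ttT$, the Simmons--Su method gives $n$ neighboring divisions, one for each agent, in which the agents favor different positions. We must then settle on one division. In passing from her own division to the common one, an agent may lose an item while a bundle that she rejected gains one. These are two errors, and EF1 allows only one. This is why half-steps were introduced in \cite{Bilo}.

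We instead prevent the first error. If an agent values each position by its worst case over a set of divisions that contains the final one, then she receives at least what she expected. So we need sets, one for each agent, that have a division in common. A chain of faces is such a family.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For an agent $i$, a face $\sigma$ of $\ttT$, and a position $j$, define the \emph{worst-case value}
\[
w_i(\sigma,j)=\min_{\bfy\in\sigma}\,v_i(I_j(\bfy)).
\]

\begin{lemma}\label{lem:key}
For every $\bfx\in\sigma$, we have $v_i(I_j(\bfx))\ge w_i(\sigma,j)\ge v_i^-(I_j(\bfx))$.
\end{lemma}

\begin{proof}
The first inequality holds because $\bfx\in\sigma$. For the second, we may assume $I_j(\bfx)\neq\emptyset$. Let $\bfy\in\sigma$. By \eqref{eq:kuhn}, either $y^{j-1}\le x^{j-1}+1$ and $y^j\ge x^j$, or $y^{j-1}\le x^{j-1}$ and $y^j\ge x^j-1$. Accordingly, $I_j(\bfy)$ contains $I_j(\bfx)$ minus its leftmost item, or $I_j(\bfx)$ minus its rightmost item. By monotonicity, $v_i(I_j(\bfy))\ge v_i^-(I_j(\bfx))$.
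\end{proof}

\paragraph{Coloring.}
Let $\lambda_i(\sigma)$ be a position $j$ that maximizes $w_i(\sigma,j)$ among the positions with $\bfb_\sigma\notin F_j$. Any other position is empty in every division of $\sigma$, so its worst-case value is $0$. Since all values are nonnegative,
\begin{equation}\label{eq:best}
w_i(\sigma,\lambda_i(\sigma))\ge w_i(\sigma,j)\qquad\text{for every } j\in[n].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let agent $i$ color the faces with $i$ vertices; that is, give the vertex $\bfb_\sigma$ of $\ttT'$ the color $\lambda_{|\sigma|}(\sigma)$. This coloring is proper by construction. By Sperner's lemma, there is a chain of faces
\[
\{\bfx\}=\sigma_1\subset\sigma_2\subset\dots\subset\sigma_n,\qquad|\sigma_i|=i,
\]
such that $\pi(i)=\lambda_i(\sigma_i)$ defines a permutation of $[n]$. The point $\bfx$ belongs to every $\sigma_i$. Thus Lemma~\ref{lem:key} and \eqref{eq:best} give, for all $i,j\in[n]$,
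\[
v_i(I_{\pi(i)}(\bfx))\ \ge\ w_i(\sigma_i,\pi(i))\ \ge\ w_i(\sigma_i,j)\ \ge\ v_i^-(I_j(\bfx)).
\]
So the division $(I_1(\bfx),\dots,I_n(\bfx))$ is \EFo.
\end{proof}

\begin{example}
Let three agents have additive valuations over four items, with item values $(1,1,1,1)$, $(3,2,2,1)$, and $(1,2,2,3)$. The three divisions below form an elementary simplex of $\ttT$. Let $\sigma_i$ consist of the first $i$ of them. Row $i$ lists the values of the bundles that agent $i$ is shown.
\[
\begin{array}{c|ccc|c|c}
i & 1\,|\,23\,|\,4 & 1\,|\,2\,|\,34 & 12\,|\,3\,|\,4 & w_i(\sigma_i,\cdot) & \lambda_i(\sigma_i)\\ \hline
1 & (1,2,1) & & & (1,2,1) & 2\\
2 & (3,4,1) & (3,2,3) & & (3,2,1) & 1\\
3 & (1,4,3) & (1,2,5) & (3,2,3) & (1,2,3) & 3
\end{array}
\]
The three colors differ, so the division $1\,|\,23\,|\,4$ is \EFo. Indeed, agents $2$ and $3$ envy only the middle bundle, and deleting either of its items ends their envy.
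\end{example}

\section{The secretive and extra versions}

The two strengthenings proved in \cite{Igarashi} follow from the same colorings. Say that agent $i$ \emph{accepts} position $p$ of a division $(I_1,\dots,I_n)$ if $v_i(I_p)\ge v_i^-(I_j)$ for every $j\in[n]$. In the first statement, a secretive $n$th agent, whose valuation is unknown, takes any bundle she likes.

\begin{theorem}[Igarashi]\label{thm:secretive}
For $n-1$ agents with monotone valuations, there is a division into $n$ bundles such that, whichever position is removed, the agents can be matched to remaining positions that they accept.
\end{theorem}

\begin{theorem}[Igarashi]\label{thm:extra}
For $n+1$ agents with monotone valuations, there is a division into $n$ bundles such that, whichever agent leaves, the others can be matched to positions that they accept.
\end{theorem}

As in \cite{Igarashi}, we replace Sperner's lemma by a multilabeled version due to Meunier and Su; see also Asada et al.\ \cite{Asada}. We recall its averaging proof for completeness.

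\begin{theorem}[Meunier and Su \cite{MeunierSu}]\label{thm:multi}
Let a triangulation of $S$ carry $k$ proper colorings, where $k\in\{n-1,n+1\}$. For an elementary simplex $\tau$, let $G(\tau)$ be the bipartite graph that joins $i\in[k]$ to $p\in[n]$ when the $i$th coloring gives color $p$ to some vertex of $\tau$. Then there is a $\tau$ such that deleting any one node from the larger side of $G(\tau)$ leaves a graph with a perfect matching.
\end{theorem}

\begin{proof}
Identify $S$ with the standard simplex through the coordinates $(x^j-x^{j-1})/m$. Let $f_i\colon S\to S$ send each vertex to the unit vector of its color in the $i$th coloring, and be affine on each elementary simplex. By properness, the average of $f_1,\dots,f_k$ maps each facet of $S$ into itself. Such a map is onto, by a standard consequence of Brouwer's theorem. Choose $\bfz$ with image $(1/n,\dots,1/n)$ and an elementary simplex $\tau$ containing $\bfz$.

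The matrix with rows $f_i(\bfz)$ is nonnegative, has row sums $1$ and column sums $k/n$, and is supported on the edges of $G(\tau)$. Hence any $r\ge1$ nodes on the smaller side have at least $r\max\{n/k,k/n\}>r$ neighbors. Hall's condition therefore survives the deletion of one node from the larger side.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:secretive} and~\ref{thm:extra}]
Each agent $i$ defines a proper coloring $\bfb_\sigma\mapsto\lambda_i(\sigma)$ of $\ttT'$. Take $\tau$ from Theorem~\ref{thm:multi}, and let $\{\bfx\}=\sigma_1\subset\dots\subset\sigma_n$ be its chain of faces. If $i$ is joined to $p$ in $G(\tau)$, then $p=\lambda_i(\sigma_h)$ for some $h$. Since $\bfx\in\sigma_h$, Lemma~\ref{lem:key} and \eqref{eq:best} show that agent $i$ accepts position $p$ of the division represented by $\bfx$. The matchings of Theorem~\ref{thm:multi} are thus the required ones.
\end{proof}

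\section{Conclusion and discussion}

A connected \EFo{} division can be read off directly from Sperner's lemma once agents color faces by their worst-case values. The proof treats left and right alike, and it does not distinguish interior from exterior bundles.

The worst-case formula also gives the theorem on chores of \cite{BLV,SunLi}. Read $v_i$ as a monotone cost, so that the goal becomes $v_i^-(I_{\pi(i)})\le v_i(I_j)$ for all $i,j$. We use a cyclic shift of colors familiar from rent division (see, e.g., \cite{FHM}). At a face $\sigma$, agent $i=|\sigma|$ picks a position $p$ that minimizes $w_i(\sigma,\cdot)$ over $[n]$ and satisfies $\bfb_\sigma\notin F_{p+1}$, with indices modulo $n$. If $\bfb_\sigma$ lies on no facet, any minimizer will do. Otherwise some $p$ has $\bfb_\sigma\in F_p\setminus F_{p+1}$, and this $p$ is a minimizer because $w_i(\sigma,p)=0$. Giving $\bfb_\sigma$ the color $p+1$ is proper, so Sperner's lemma yields a chain $\{\bfx\}=\sigma_1\subset\dots\subset\sigma_n$ with distinct picks $\pi(i)$. By Lemma~\ref{lem:key},
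\[
v_i^-(I_{\pi(i)}(\bfx))\le w_i(\sigma_i,\pi(i))\le w_i(\sigma_i,j)\le v_i(I_j(\bfx)).
\]

The geometry of the path was needed only to provide a triangulated simplex of divisions for which Lemma~\ref{lem:key} holds. It would be interesting to know which other families of constrained allocations admit such a triangulation.

\begin{thebibliography}{99}

\bibitem{Asada}
M.~Asada, F.~Frick, V.~Pisharody, M.~Polevy, D.~Stoner, L.~H. Tsang, and Z.~Wellner.
Fair division and generalizations of Sperner- and KKM-type results.
\emph{SIAM Journal on Discrete Mathematics}, 32(1):591--610, 2018.

\bibitem{Bilo}
V.~Bil\`o, I.~Caragiannis, M.~Flammini, A.~Igarashi, G.~Monaco, D.~Peters, C.~Vinci, and W.~S. Zwicker.
Almost envy-free allocations with connected bundles.
\emph{Games and Economic Behavior}, 131:197--221, 2022.

\bibitem{BLV}
V.~Bil\`o, M.~Loebl, and C.~Vinci.
Approximately envy-free and equitable allocations of indivisible items for non-monotone valuations.
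In \emph{AAAI}, 2026. arXiv:2503.05695.

\bibitem{Bouveret}
S.~Bouveret, K.~Cechl\'arov\'a, E.~Elkind, A.~Igarashi, and D.~Peters.
Fair division of a graph.
In \emph{IJCAI}, 2017.

\bibitem{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{Deng}
X.~Deng, Q.~Qi, and A.~Saberi.
Algorithmic solutions for envy-free cake cutting.
\emph{Operations Research}, 60(6):1461--1476, 2012.

\bibitem{DI}
M.~Dupr\'e la Tour and A.~Igarashi.
From cake-cutting and necklace-splitting to fair division of indivisible items.
arXiv:2608.04340, 2026.

\bibitem{FHM}
F.~Frick, K.~Houston-Edwards, and F.~Meunier.
Achieving rental harmony with a secretive roommate.
\emph{American Mathematical Monthly}, 126(1):18--32, 2019.

\bibitem{Igarashi}
A.~Igarashi.
How to cut a discrete cake fairly.
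In \emph{AAAI}, 2023. arXiv:2209.01348.

\bibitem{Kuhn}
H.~W. Kuhn.
Some combinatorial lemmas in topology.
\emph{IBM Journal of Research and Development}, 4(5):518--524, 1960.

\bibitem{Marenco}
J.~Marenco and T.~Tetzlaff.
Envy-free division of discrete cakes.
\emph{Discrete Applied Mathematics}, 164:527--531, 2014.

\bibitem{MeunierSu}
F.~Meunier and F.~E. Su.
Multilabeled versions of Sperner's and Fan's lemmas and applications.
\emph{SIAM Journal on Applied Algebra and Geometry}, 3(3):391--411, 2019.

\bibitem{Sperner}
E.~Sperner.
Neuer Beweis f\"ur die Invarianz der Dimensionszahl und des Gebietes.
\emph{Abhandlungen aus dem Mathematischen Seminar der Universit\"at Hamburg}, 6:265--272, 1928.

\bibitem{Stromquist}
W.~Stromquist.
How to cut a cake fairly.
\emph{American Mathematical Monthly}, 87(8):640--644, 1980.

\bibitem{Su}
F.~E. Su.
Rental harmony: Sperner's lemma in fair division.
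\emph{American Mathematical Monthly}, 106(10):930--942, 1999.

\bibitem{Suksompong}
W.~Suksompong.
Fairly allocating contiguous blocks of indivisible items.
\emph{Discrete Applied Mathematics}, 260:227--236, 2019.

\bibitem{SunLi}
A.~Sun and B.~Li.
Connected EF1 allocations exist in discrete chore cutting.
In \emph{IJCAI-ECAI}, 2026. arXiv:2609.32545.

\bibitem{Woodall}
D.~R. Woodall.
Dividing a cake fairly.
\emph{Journal of Mathematical Analysis and Applications}, 78(1):233--247, 1980.

\end{thebibliography}

\end{document}
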